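\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\cP{\mathcal P}
\def\cF{\mathcal F}
\def\cE{\mathcal E}
\def\bx{{\bf x}}
\def\br{{\bf r}}
\def\bc{{\bf c}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\bz{{\bf z}}
\def\bR{{\bf R}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\newcommand{\dist}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{On the order of the $L_q$-discrepancy of Halton's sequence, uniformly in $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D_q$ be the $L_q$-discrepancy of $N$ consecutive terms of Halton's sequence in $s\ge2$ pairwise coprime bases. For fixed $q$, Levin showed that $D_q=O(\log^{s/2}N)$. We find the optimal dependence on $q$:
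$$
 D_q=O\big(\sqrt q\,\log^{s/2}N+q^s\big)\qquad\text{uniformly for } q\ge1 .
$$
The reverse inequality holds for all $1\le q\le\log_2 N$ and all segments of length $N$, unless $N$ lies in a set with $O(X^\eps)$ elements up to $X$. For every $N$ it holds up to a factor $\log^\eps N$. The arithmetic tools are linear forms in $p$-adic logarithms and, for the last statement, the Subspace Theorem.
\end{abstract}

\section{Introduction}

For a set $\cP_N=(\beta_k)_{k=0}^{N-1}$ of $N$ points in $[0,1)^s$, the local {\bf discrepancy} and the $L_q$-discrepancy are
$$
 D(\bx,\cP_N)=\#\{k:\beta_k\in[0,x_1)\times\dots\times[0,x_s)\}-Nx_1\cdots x_s,
 \qquad D_q(\cP_N)=\|D(\bx,\cP_N)\|_q .
$$
Here $\|\cdot\|_q$ is the norm of $L_q([0,1)^s)$, $1\le q\le\infty$.

Fix pairwise coprime integers $p_1,\dots,p_s\ge2$. If $k=\sum_{a\ge1}e_{i,a}(k)p_i^{a-1}$ is the expansion of $k$ in base $p_i$, put $\phi_i(k)=\sum_{a\ge1}e_{i,a}(k)p_i^{-a}$. Halton's sequence is
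$$
 H_s(k)=(\phi_1(k),\dots,\phi_s(k)),\qquad k=0,1,2,\dots
$$
Halton \cite{Ha} proved that its first $N$ terms satisfy $D_\infty=O(\log^sN)$. Levin \cite{Le1} proved that this order is attained for infinitely many $N$.

By the theorems of Roth, Schmidt and Proinov (see \cite{BC}, \cite{Pr}), for $q>1$ every sequence has $D_q\ge c_{s,q}\log^{s/2}N$ infinitely often. The corresponding bound for point sets is $c_{s,q}\log^{(s-1)/2}N$. Point sets of this order were obtained by Roth \cite{Ro} and Chen \cite{Ch}, and explicitly by Chen and Skriganov \cite{ChSk}, \cite{Sk}. Digital sequences of the optimal order were found by Dick, Hinrichs, Markhasin and Pillichshammer \cite{DHMP1}. Levin discovered that Halton's sequence itself satisfies $D_q=O_q(\log^{s/2}N)$. The case $s=q=2$ is treated in \cite{Le2}, and the case of any $s\ge2$ and any fixed $q<\infty$ in \cite{Le3}. Both proofs are written for prime bases, and neither follows the dependence on $q$.

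That dependence describes how the order changes from $\log^{s/2}N$ to $\log^sN$. It is usually measured by the exponential Orlicz norms, which we take in the equivalent form
$$
 \|f\|_{\exp(L^\beta)}=\sup_{q\ge1}q^{-1/\beta}\|f\|_q,\qquad\beta>0.
$$
For digital nets of order two in dimension $s+1$, Bilyk and Markhasin \cite{BM} bounded the $\exp(L^{2/s})$ norm by $O(\log^{s/2}N)$. This amounts to $D_q=O((q\log N)^{s/2})$. For digital sequences of order two in dimension $s$, the bound $O(\log^{s-1/\beta}N)$ is proved in \cite{DHMP2} for $\beta\ge2/(s-1)$.

We determine the dependence on $q$ for Halton's sequence. It is of smaller order than $(q\log N)^{s/2}$ whenever $q\to\infty$ and $q=o(\log N)$. For integers $Q\ge0$ and $N\ge2$, let
$$
 D(\bx)=D\big(\bx,(H_s(k))_{k=Q}^{Q+N-1}\big),\quad D_q=\|D\|_q,\quad n=[\log_2N]+1,\quad
 \Psi(q)=\sqrt q\,n^{s/2}+q^s .
$$

\begin{theorem}\label{T1}
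Let $s\ge2$. There are $C,c>0$, depending only on $p_1,\dots,p_s$, such that for all $Q\ge0$, $N\ge2$ and $1\le q\le\infty$
$$
 D_q\le C\,\Psi(\min(q,n)),
$$
and for all $t>0$
$$
 {\rm mes}\{\bx\in[0,1)^s:|D(\bx)|>t\}\le C\exp\big(-c\min(t^2/n^s,\;t^{1/s})\big).
$$
\end{theorem}

Theorem~\ref{T1} cannot be improved in any range of $q$.

\begin{theorem}\label{T2}
Let $s\ge2$ and $\eps>0$. There are $c_\eps>0$ and a set $\cE$ of integers with $\#(\cE\cap[1,X])=O_\eps(X^\eps)$, both depending only on $\eps$ and the bases, such that for all $Q\ge0$, $N\ge2$ and $1\le q\le\infty$
\begin{align*}
 D_q&\ge c_\eps\,\Psi(\min(q,n))&&\text{if } N\notin\cE,\\
 D_q&\ge c_\eps\,n^{-\eps}\,\Psi(\min(q,n))&&\text{for every } N.
\end{align*}
\end{theorem}

Thus the moments grow like those of a Gaussian variable up to $q=n^{s/(2s-1)}$, and like $q^s$ from there up to $q=n$. Taking the supremum over $q$, we get all the exponential norms.

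\begin{corollary}
For every $\beta>0$ we have $\|D\|_{\exp(L^\beta)}=O(n^{\max(s/2,\,s-1/\beta)})$, and this order is exact for $N\notin\cE$. In particular, the smallest possible order $\log^{s/2}N$ holds if and only if $\beta\le2/s$.
\end{corollary}

The paper is arranged as follows. In Lemmas 1--3 we write $D$ as a sum of bounded functions indexed by $[1,n]^s$ and estimate their conditional correlations. The decomposition (see \cite[Chapter 3]{Ni}), and the idea of treating the correlations by Yu's theorem (Lemma 4), are taken from \cite{Le2}, \cite{Le3}. Unlike \cite{Le3}, we use only first and second moments, whatever $q$ is. In Lemmas 5 and 6, a martingale truncation in the manner of Freedman \cite{Fr} reduces the sum to a product set with sides $q\log^{O(1)}n$. This gives the first term of $\Psi$. In Lemma 7 we bound the sums over all such sets by $O(q^s)$, using a form of Maurey's empirical method \cite{Pi}. In Lemmas 8--10 we bound $D_q$ from below by the number of fractions $N/(p_1^{r_1}\cdots p_s^{r_s})$ that are far from integers. Lemmas 11--13 count these fractions.

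\section{First steps of the proofs}

Constants implied by $\ll$, $\gg$ and $O$ depend only on the bases, unless another parameter is shown. Let $p_0=p_1\cdots p_s$ and $e(y)=\exp(2\pi\sqrt{-1}\,y)$, and let $\dist{y}$ be the distance from $y$ to $\ZZ$. Intervals of indices consist of integers. We denote Lebesgue measure on $[0,1)^s$ by $\PP$ and the integral by $\EE$. The digits $x_{i,a}$ of $x_i=\sum_{a\ge1}x_{i,a}p_i^{-a}$ are then independent and uniformly distributed.

Put $X_{i,a}=\sum_{j\le a}x_{i,j}p_i^{j-1}$. For $\br=(r_1,\dots,r_s)$ let $P_\br=p_1^{r_1}\cdots p_s^{r_s}$, and let $M_{i,\br}$ be the inverse of $P_\br/p_i^{r_i}$ modulo $p_i^{r_i}$. Define $X_\br\in[0,P_\br)$ by $X_\br\equiv X_{i,r_i}\pmod{p_i^{r_i}}$ for all $i$. Then
\begin{equation}\label{crt}
 X_\br/P_\br\equiv\sum_{i=1}^sM_{i,\br}X_{i,r_i}/p_i^{r_i}\pmod 1 .
\end{equation}
For $\bc=(c_1,\dots,c_s)$ with $1\le c_i<p_i$, and for $A\subset[1,n]^s$, we set
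\begin{gather*}
 g_\br(y)=\one\big(\{y\}<\{N/P_\br\}\big)-\{N/P_\br\},\qquad
 y_{\br,\bc}=\frac{X_\br-Q}{P_\br}-\sum_{i=1}^s\frac{c_iM_{i,\br}}{p_i},\\
 f_\br=\sum_{c_1=1}^{x_{1,r_1}}\cdots\sum_{c_s=1}^{x_{s,r_s}}g_\br(y_{\br,\bc}),\qquad
 S(A)=\sum_{\br\in A}f_\br .
\end{gather*}

\begin{lemma}\label{L1}
We have $|f_\br|\le p_0$ and $|D-S([1,n]^s)|\le s$.
\end{lemma}

\begin{proof}
The first bound is clear. Let $[x_i]_a$ be $x_i$ truncated after $a$ digits. Since $p_i^n>N$, at most one of our points has its $i$-th coordinate in $[[x_i]_n,x_i)$. So replacing each $x_i$ by $[x_i]_n$ lowers both terms of $D$ by amounts in $[0,s]$.

The truncated box is the disjoint union, over $\br\in[1,n]^s$ and $1\le c_i\le x_{i,r_i}$, of the boxes
$$
 \prod_{i=1}^s\big[[x_i]_{r_i}-c_ip_i^{-r_i},\;[x_i]_{r_i}-(c_i-1)p_i^{-r_i}\big).
$$
Such a box has volume $1/P_\br$. It contains $H_s(k)$ exactly when $k\equiv X_{i,r_i}-c_ip_i^{r_i-1}\pmod{p_i^{r_i}}$ for all $i$, that is, when $(k-Q)/P_\br\equiv y_{\br,\bc}\pmod1$. The number of such $k\in[Q,Q+N)$ is $N/P_\br+g_\br(y_{\br,\bc})$.
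\end{proof}

We shall often single out a direction $i$. We then write $p=p_i$ and $\br=(a,\bu)$, where $a=r_i$ and $\bu=(r_j)_{j\ne i}$. Put $P'_\bu=\prod_{j\ne i}p_j^{r_j}$ and $|\bu|=\sum_{j\ne i}|r_j|$. Let $\cF_a=\cF_{i,a}$ be the $\sigma$-field generated by the first $a$ digits of $x_i$ and by all $x_j$ with $j\ne i$. Note that $f_{a,\bu}$ is $\cF_a$-measurable.

For $h\ge1$ define a function $w_h$ of period $p^h$ by $w_h(0)=p^{-h}$ and $w_h(m)=1/|m|$ for $0<|m|\le p^h/2$. Over a period, $\sum w_h\ll h$ and $\sum w_h^2\ll1$. Let
$$
 \Gamma_h(\bu,\bv)=\sum_{\xi\bmod p^h}w_h(\xi P'_\bu)\,w_h(\xi P'_\bv).
$$

\begin{lemma}\label{L2}
Let $1\le j\le h\le a$ and $B\subset[1,n]^{s-1}$, let $\lambda_\bu$ be real constants, and let $Y=\sum_{\bu\in B}f_{a,\bu}$. Then
\begin{align}
 |\EE(f_{a,\bu}\mid\cF_{a-h})|&\ll p^{-h}+\Gamma_h(\bu,{\bf 0}),\label{mean}\\
 \EE\Big(\Big(\sum_{\bu\in B}\lambda_\bu f_{a,\bu}\Big)^2\Bigm|\cF_{a-h}\Big)&\ll\sum_{\bu,\bv\in B}|\lambda_\bu\lambda_\bv|\,\Gamma_h(\bu,\bv),\label{var}\\
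 \EE\big(\EE(Y\mid\cF_{a-j})^2\bigm|\cF_{a-h}\big)&\ll j^2\max_\mu\sum_{\bu,\bv\in B}\;\sum_{\substack{\xi\bmod p^h\\ \xi\equiv\mu\ ({\rm mod}\ p^j)}}w_h(\xi P'_\bu)\,w_h(\xi P'_\bv).\label{proj}
\end{align}
\end{lemma}

\begin{proof}
Given $\cF_{a-h}$, we have $X_{i,a}=X_{i,a-h}+p^{a-h}t$ with $t$ uniform in $[0,p^h)$. By \eqref{crt}, $y_{\br,\bc}\equiv y+M_{i,\br}t/p^h\pmod 1$, where $y$ does not depend on $t$.

The function $z\mapsto g_\br(y+z/p^h)$ on $\ZZ/p^h\ZZ$ is the indicator of an arc of $\{N/P_\br\}p^h+O(1)$ residues, minus $\{N/P_\br\}$. Its $m$-th Fourier coefficient is therefore $O(w_h(m))$. Since $M_{i,\br}P'_\bu\equiv1\pmod{p^h}$, we obtain
$$
 f_{a,\bu}=\sum_{c=1}^{p-1}\one(t\ge cp^{h-1})\,\varphi_{c,\bu}(t),\qquad
 \varphi_{c,\bu}(t)=\sum_{\xi\bmod p^h}\hat\varphi_{c,\bu}(\xi)\,e(\xi t/p^h),
$$
with $|\hat\varphi_{c,\bu}(\xi)|\ll w_h(\xi P'_\bu)$. The Fourier coefficients of $\one(t\ge cp^{h-1})$ are $O(w_h(\xi))$ for $\xi\not\equiv0$, and at most $1$ for $\xi\equiv0$. Parseval's identity gives \eqref{mean}. It also gives \eqref{var}, after the indicators are bounded by $1$.

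To prove \eqref{proj}, write $t=t_0+p^{h-j}t_1$ with $0\le t_0<p^{h-j}$. Conditioning on $\cF_{a-j}$ means averaging over $t_1\in[0,p^j)$. Let $\Phi_{c,\mu}$ be the part of $\sum_{\bu\in B}\varphi_{c,\bu}$ with frequencies $\xi\equiv\mu\pmod{p^j}$. Then $\Phi_{c,\mu}(t)=\Phi_{c,\mu}(t_0)e(\mu t_1/p^j)$, so
$$
 |\EE(Y\mid\cF_{a-j})|\le\sum_{c=1}^{p-1}\sum_{\mu\bmod p^j}|\Phi_{c,\mu}(t)|\;\Big|p^{-j}\sum_{cp^{j-1}\le t_1<p^j}e(\mu t_1/p^j)\Big| .
$$
The last factors have sum $O(j)$. Minkowski's inequality and Parseval's identity complete the proof.
\end{proof}

A \emph{line} is a set of $n$ points of $[1,n]^{s-1}$ that differ in one given coordinate only.

\begin{lemma}\label{L3}
Let $\Lambda$ be a line, $h\ge1$, $\mu\in\ZZ$ and $0<|m|\le p^{h/2}$. Then
\begin{gather}
 \#\{\bv\in\Lambda:\mu P'_\bv\equiv m\ ({\rm mod}\ p^h)\}\ll1+np^{-h/2},\label{count}\\
 \sum_{\bv\in\Lambda}\Gamma_h(\bu,\bv)\ll h^2+np^{-h/4}.\label{line}
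\end{gather}
\end{lemma}

\begin{proof}
Let $r_j$ be the coordinate that varies on $\Lambda$. Two solutions at distance $b>0$ give $m(p_j^b-1)\equiv0\pmod{p^h}$. Hence $p_j^b-1$ is divisible by a divisor $d\ge p^{h/2}$ of $p^h$. For each prime $\wp\mid p$ we have the elementary bound $\ord_\wp(p_j^b-1)\le\ord_\wp b+O(1)$. So $b\gg d$, and \eqref{count} follows.

In $\Gamma_h(\bu,\bv)$, let $m'$ be the absolutely least residue of $\xi P'_\bv$. By \eqref{count}, the terms with $0<|m'|\le p^{h/2}$ contribute $O(h^2(1+np^{-h/2}))$ to \eqref{line}. By the Cauchy--Schwarz inequality, the other terms contribute $O(p^{-h/4})$ for each $\bv$.
\end{proof}

\section{The main lemmas for the upper bound}

In Lemmas 4--10 we assume that $n\ge n_0$, where $n_0$ is large in terms of the bases. We put
$$
 G=[\log^3n],\qquad L=G^{4s}.
$$

\subsection{Linear forms in $p$-adic logarithms}

We need only the rational case of Yu's theorem.

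\begin{thmA}[{\cite{Yu}; see also \cite[Theorem 2.9]{Bu}}]
Let $\wp$ be a prime. For $1\le j\le k$, let $\alpha_j$ be a nonzero rational number with $\ord_\wp\alpha_j=0$, whose numerator and denominator are at most $A_j\ge3$ in absolute value. Let $b_j$ be integers with $|b_j|\le B$, where $B\ge3$. If $\alpha_1^{b_1}\cdots\alpha_k^{b_k}\ne1$, then
$$
 \ord_\wp(\alpha_1^{b_1}\cdots\alpha_k^{b_k}-1)\le C(k,\wp)\log A_1\cdots\log A_k\,\log B .
$$
\end{thmA}

\begin{lemma}\label{L4}
For $h\ge G$ and $\bu,\bv\in[0,n]^{s-1}$ we have
\begin{equation}\label{gram}
 \Gamma_h(\bu,\bv)\ll2^{-|\bu-\bv|}+n^{-4s}.
\end{equation}
For $(a,\bu)\in[1,n]^s$ and $0\le b\le a-G$ we have
\begin{equation}\label{mean2}
 |\EE(f_{a,\bu}\mid\cF_b)|\ll2^{-|\bu|}+n^{-4s}.
\end{equation}
\end{lemma}

\begin{proof}
Let $m,m'$ be the absolutely least residues of $\xi P'_\bu$ and $\xi P'_\bv$. Then $mP'_\bv\equiv m'P'_\bu\pmod{p^h}$. By the Cauchy--Schwarz inequality, the terms with $\xi\equiv0$ or $\max(|m|,|m'|)>n^{8s}$ contribute $O(n^{-4s})$.

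Let $0<|m|,|m'|\le n^{8s}$, and take a prime $\wp\mid p$. The congruence implies that $\ord_\wp m=\ord_\wp m'\ll\log n$. If $mP'_\bv\ne m'P'_\bu$, we apply Theorem A to the numbers $m/m'$ and $p_j$, $j\ne i$. It gives $h\le\ord_\wp(mP'_\bv-m'P'_\bu)\ll\log^2n$, which is false for $n\ge n_0$. So $m/m'=P'_\bu/P'_\bv$. If $m_0/m_0'$ is this fraction in lowest terms, then $m_0m_0'\ge2^{|\bu-\bv|}$, and the remaining terms contribute at most $\sum_{k\ne0}(k^2m_0m_0')^{-1}$. This proves \eqref{gram}. Now \eqref{mean2} follows from \eqref{mean}.
\end{proof}

\subsection{Applications of Theorem A}

\begin{lemma}\label{L5}
Let $b\ge0$, $J\subset(b+G,b+2G]\cap[1,n]$ and $B\subset[1,n]^{s-1}$. Then
$$
 \EE\big(S(J\times B)^2\mid\cF_b\big)\ll|J|\min(n^{s-1},\,G|B|).
$$
\end{lemma}

\begin{proof}
For $a\in J$ put $Y_a=S(\{a\}\times B)$ and $h=a-b>G$. By \eqref{var} and \eqref{gram}, $\EE(Y_a^2\mid\cF_b)\ll|B|$. Since $|J|\le G$, the bound $|J|G|B|$ follows.

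For the other bound, let $1\le j\le G$ and fix $\mu$. Let $\theta_\bu$ be the sum of $w_h(m)^2$ over the residues $m\bmod p^h$ with $m\equiv\mu P'_\bu\pmod{p^j}$. We apply \eqref{count}, with $j$ in place of $h$, to the terms with $0<|m|\le p^{j/2}$. The other terms contribute $O(p^{-j/2})$ to each $\theta_\bu$. This gives
$$
 \sum_{\bu\in[1,n]^{s-1}}\theta_\bu\ll n^{s-1}(n^{-1}+p^{-j/2}).
$$
The inner sum in \eqref{proj} is at most $\Gamma_h(\bu,\bv)$, and it is $O(\theta_\bu^{1/2})$ by the Cauchy--Schwarz inequality. So it is $O(\Gamma_h(\bu,\bv)^{1/2}\theta_\bu^{1/4})$. By \eqref{gram}, $\sum_\bv\Gamma_h(\bu,\bv)^{1/2}\ll1$. From \eqref{proj} and H\"older's inequality we get
$$
 \EE\big(\EE(Y_a\mid\cF_{a-j})^2\mid\cF_b\big)\ll j^2n^{s-1}(n^{-1}+p^{-j/2})^{1/4}.
$$
If $a-j\in J$, then $Y_{a-j}$ is $\cF_{a-j}$-measurable, and hence
$$
 |\EE(Y_aY_{a-j}\mid\cF_b)|\ll n^{s-1}\,j\,(n^{-1}+p^{-j/2})^{1/8}.
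$$
The sum of the right side over $j\le G$ is $O(n^{s-1})$. It remains to sum over $a\in J$ and add the diagonal terms.
\end{proof}

A \emph{product set} is a set $A=A_1\times\dots\times A_s$ with arbitrary $A_i\subset[1,n]$. Its \emph{sides} are the numbers $|A_i|$. For $A\ne\emptyset$ put $\rho(A)=n2^{-a}$, where $a$ is the least element of $A_1\cup\dots\cup A_s$.

\begin{lemma}\label{L6}
Let $A\ne\emptyset$ be a product set and let $q\ge1$. With probability $1-O(e^{-q})$ there is a product set $A'\subset A$, depending on $\bx$, with all sides at most $qL$, such that
$$
 |S(A)-S(A')|\ll\sqrt q\,\min\big(n^{s/2},\,L|A|^{1/2}\big)+\rho(A).
$$
\end{lemma}

\begin{proof}
If $qL>n$, we take $A'=A$. So let $qL\le n$.

\emph{Step 1: one direction.} Fix $i$ and $k\ge1$, and put $V=\min(n^s,G|A|)$. We show that, with probability $1-O(e^{-k})$, one can replace $A_i$ by a subset of $O(kG)$ elements while changing $S(A)$ by $O(\sqrt{kV}+\rho(A))$.

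Write $A=A_i\times B$, $J_\nu=A_i\cap((\nu-1)G,\nu G]$ and $Z_\nu=S(J_\nu\times B)$. Then $Z_\nu$ is $\cF_{\nu G}$-measurable. By \eqref{mean2} and Lemma~\ref{L5}, for $\nu\ge2$ there are constants $m_\nu,v_\nu$ such that
$$
 |\EE(Z_\nu\mid\cF_{(\nu-2)G})|\le m_\nu,\quad \EE(Z_\nu^2\mid\cF_{(\nu-2)G})\le v_\nu,\quad
 \sum m_\nu\ll\rho(A)+1,\quad \sum v_\nu\ll V .
$$
Let $\tau=\sqrt{V/k}$ and $I_\nu=\one(|Z_\nu|>\tau)$. We have
$$
 \exp(I_\nu)\le1+2Z_\nu^2/\tau^2,\qquad
 \exp\big(\pm(1-I_\nu)Z_\nu/\tau\big)\le1\pm Z_\nu/\tau+Z_\nu^2/\tau^2 .
$$
Let $\sum'$ run over the $\nu\ge2$ of one parity. Successive conditioning gives
$$
 \EE\exp\Big({\sum}'I_\nu\Big)\le e^{O(k)},\qquad
 \EE\exp\Big(\pm{\sum}'(1-I_\nu)Z_\nu/\tau\Big)\le\exp\Big(\sum m_\nu/\tau+O(k)\Big).
$$
By Markov's inequality, with probability $1-O(e^{-k})$,
$$
 \sum_{\nu\ge2}I_\nu\ll k,\qquad\Big|\sum_{\nu\ge2}(1-I_\nu)Z_\nu\Big|\ll\sqrt{kV}+\rho(A).
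$$
We keep $J_1$ and those $J_\nu$ for which $I_\nu=1$. This proves the claim.

\emph{Step 2: all directions.} Put $k_i=qG^{2(i-1)}$ and $A^{(0)}=A$. We obtain $A^{(i)}$ from $A^{(i-1)}$ by Step 1 in direction $i$ with $k=k_i$, and we stop if a set becomes empty. The $i$-th side of $A^{(i)}$ is $O(k_iG)$, and hence at most $qG^{2s}$.

For $i\ge2$ the set $A^{(i-1)}$ depends on $\bx$. However, it belongs to a fixed family of at most $\exp(O(k_{i-1}G\log n))\le e^{k_i/2}$ product sets. Step 1 holds for all of them at once with probability $1-O(e^{-k_i/2})=1-O(e^{-q})$.

The change of the sum for $i=1$ is admissible by the definition of $V$. For $i\ge2$ it is admissible because $\rho(A^{(i-1)})\le\rho(A)$ and
$$
 k_iG\,|A^{(i-1)}|\le qG^{2s}\min(|A|,\,qG^{2s}n^{s-1})\le q\min(L|A|,\,n^s).
$$
So we can take $A'=A^{(s)}$.
\end{proof}

The trivial estimate of $S(A')$ is $O((qL)^s)$. The next lemma removes the factor $L^s$. There are too many product sets for a direct union bound, so we replace each of them by a small sample.

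\begin{lemma}\label{L7}
Let $\eta=1/(8s)$. There is a constant $K_0$ such that, if $n^{1/2+\eta}\le q\le n/K_0$, then with probability $1-O(e^{-q})$ we have $|S(A)|\ll q^s$ simultaneously for all product sets $A$ with sides at most $qL$.
\end{lemma}

\begin{proof}
Put
$$
 K=n/q,\qquad T=\min(n,[qL])\ge q,\qquad\vartheta=(q/T)^s\ge\max(K^{-s},L^{-s}).
$$
Fix a direction $i$, and let $B\subset[1,n]^{s-1}$ be a product set with sides at most $T$. We call $a\in[1,n]$ \emph{heavy for $B$} if $|S(\{a\}\times B)|>q^s/T$.

It suffices to show that, with probability $1-O(e^{-q})$, every such $B$ has $O(q)$ heavy indices. Indeed, given $A$, we then delete from $A_i$, for $i=1,\dots,s$ in turn, the indices that are not heavy for the product of the other current factors. Each of these $s$ steps changes the sum by at most $q^s$. The final set has sides $O(q)$, so its sum is $O(q^s)$.

\emph{Step 1: sampling.} Let
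$$
 h=\lceil(8s+12)\log_2K\rceil,\qquad m=[q/\log n],\qquad\gamma=q^{-1}\log^2n+K^{-2s-2}.
$$
A \emph{list} is a sequence $(\bu_\nu,\lambda_\nu)_{\nu=1}^m$ with $\bu_\nu\in[1,n]^{s-1}$ and $\lambda_\nu\in\{0,1\}$. There are at most $n^{sm}\le e^{sq}$ lists. To a list we attach the events
$$
 \Omega_a=\Big\{\Big|\frac1m\sum_{\nu=1}^m\lambda_\nu f_{a,\bu_\nu}\Big|>\frac\vartheta2\Big\}\in\cF_a,\qquad1\le a\le n .
$$
We call the list \emph{admissible} if $m^{-2}\sum_{\nu,\nu'}\Gamma_h(\bu_\nu,\bu_{\nu'})\le C_1\gamma$, where $C_1$ is a large constant. This condition does not involve $\bx$.

Fix $\bx$ and $B$. Enlarge $B$ to a product set $B'$ with all sides equal to $T$. Choose $\bu_1,\dots,\bu_m$ independently and uniformly in $B'$, and put $\lambda_\nu=\one(\bu_\nu\in B)$. The set $B'$ is covered by $T^{s-2}$ lines. So, by \eqref{line}, the mean value of $m^{-2}\sum\Gamma_h(\bu_\nu,\bu_{\nu'})$ is
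$$
 \ll1/m+(h^2+np^{-h/4})/T\ll\gamma .
$$
Hence the list is admissible with probability at least $3/4$.

The variables $\lambda_\nu f_{a,\bu_\nu}(\bx)$ are bounded by $p_0$. Their mean is $T^{1-s}S(\{a\}\times B)$, which exceeds $\vartheta$ in absolute value when $a$ is heavy. By Hoeffding's inequality, their average differs from this mean by more than $\vartheta/2$ with probability at most $2\exp(-mL^{-2s}/(8p_0^2))\le1/(4n)$. Thus for every $\bx$ and $B$ there is an admissible list such that $\bx\in\Omega_a$ for all heavy $a$.

\emph{Step 2: a fixed admissible list.} Since $1/q\le K^{-1}n^{-2\eta}$, estimate \eqref{var} and Chebyshev's inequality give, for $a\ge h$,
$$
 \PP(\Omega_a\mid\cF_{a-h})\ll\gamma\vartheta^{-2}\le q^{-1}L^{2s}\log^2n+K^{-2}\ll K^{-1-\eta}.
$$
Let $k=\lceil2(s+1)q/(\eta\log K)\rceil$. Suppose that more than $(k+1)h$ of the events $\Omega_a$ occur. Then $k$ of them have indices $a\ge h$ at mutual distances at least $h$. By successive conditioning, the probability of this is at most
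$$
 \binom nk\big(O(K^{-1-\eta})\big)^k\le\big(O(K^{-\eta}\log K)\big)^k\le K^{-\eta k/2}\le e^{-(s+1)q},
$$
provided that $K_0$ is large enough. We have $(k+1)h\ll q$. Summing over the admissible lists and the $s$ directions, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We claim that, for a suitable constant $C$,
\begin{equation}\label{tail}
 \PP\big(|D|>C\Psi(q)\big)\ll e^{-q}\qquad\text{for all }q\ge1 .
\end{equation}
By Lemma~\ref{L1}, $|D|\ll n^s$. This settles the cases $n<n_0$ and $q>n/K_0$. Otherwise we apply Lemma~\ref{L6} to $A=[1,n]^s$, noting that $\rho(A)\le n\le n^{s/2}$. If $q\ge n^{1/2+\eta}$, we estimate $S(A')$ by Lemma~\ref{L7}. If $q<n^{1/2+\eta}$, then $q^{s-1/2}\le n^{s/2-1/8}$, and so $|S(A')|\ll(qL)^s\ll\sqrt q\,n^{s/2}$. This proves \eqref{tail}.

The tail estimate of the theorem is \eqref{tail} with $q=c\min(t^2/n^s,t^{1/s})$; it is trivial if this number is less than $1$. Next, $\Psi(\lambda q)\le\lambda^s\Psi(q)$ for $\lambda\ge1$. Hence
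\begin{equation}\label{mom}
 \EE\Big(\frac{|D|}{C\Psi(q)}\Big)^q\ll1+\int_1^\infty sq\,\lambda^{sq-1}e^{-\lambda q}\,d\lambda\le e^{O(q)} .
\end{equation}
So $D_q\ll\Psi(q)$. For $q\ge n$ we use $|D|\ll n^s\le\Psi(n)$.
\end{proof}

\section{The main lemmas for the lower bound}

Let $\kappa=p_0^{-2}$. We call $\br$ \emph{active} if $\dist{N/P_\br}\ge\kappa$. Let $W(A)$ be the number of active $\br\in A$, and let
$$
 \delta(N)=n^{-s}\,W([1,n]^s).
$$

\subsection{Separated cubes}

A cube $U=\prod_i(R_i,R_i+\ell]\subset[1,n]^s$ with $\ell\ge G$ is called \emph{separated} if any two of the $s+1$ numbers $1,p_1^{R_1},\dots,p_s^{R_s}$ differ by a factor of at least $(4p_0)^\ell$. In particular, $R_i\ge G$ for all $i$.

\begin{lemma}\label{L8}
If $U$ is separated and $1\le q<\infty$, then $\|S(U)\|_q\ll D_q+n^{-1/5}\Psi(q)$.
\end{lemma}

\begin{proof}
Let $\EE_{i,a}=\EE(\,\cdot\mid\cF_{i,a})$. These operators commute, and
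$\Pi=\prod_i(\EE_{i,R_i+\ell}-\EE_{i,R_i})$ has norm at most $2^s$ on $L_q$ and on $L_\infty$. Put
$$
 U^-=\prod_i(R_i+G,R_i+\ell],\qquad U^+=[1,n]^s\cap\prod_i(R_i,R_i+\ell+G].
$$
If $r_i\le R_i$ for some $i$, then $\Pi f_\br=0$. Otherwise all coordinates of $\br$ exceed $G$, and \eqref{mean2} gives $|\EE_{i,b}f_\br|\ll n^{-4s}$ for $b\le r_i-G$. Therefore $\Pi f_\br=O(n^{-4s})$ for $\br\notin U^+$, and $\Pi f_\br=f_\br+O(n^{-4s})$ for $\br\in U^-$. By Lemma~\ref{L1},
$$
 S(U)=\Pi D+S(U\setminus U^-)-\Pi S(U^+\setminus U^-)+O(1).
$$
Each of the two difference sets is a disjoint union of at most $s$ product sets $A$ that have one side at most $2G$ and satisfy $\rho(A)\le1$. For such $A$, Lemma~\ref{L6} gives, with probability $1-O(e^{-q})$,
$$
 |S(A)|\ll\sqrt q\,L(Gn^{s-1})^{1/2}+G(qL)^{s-1}\ll n^{-1/5}\Psi(q).
$$
Here we used $q^{s-1}\le n^{-1/4}\Psi(q)$, which is checked separately for $q\le n^{1/4}$ and $q>n^{1/4}$. The estimate holds for every $q\ge1$. So the computation \eqref{mom} gives $\|S(A)\|_q\ll n^{-1/5}\Psi(q)$.
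\end{proof}

On a separated cube, the digits $x_{i,r_i}$ can be varied freely while the points $y_{\br,\bc}$ hardly move. This is the basis of the next lemma. The choice of digits along arithmetic progressions in the proof of \eqref{low2} comes from \cite{Le1}.

\begin{lemma}\label{L9}
If $U$ is a separated cube of side $\ell$, then
\begin{align}
 \|S(U)\|_q&\gg\sqrt q\;\ell^{-s/2}\,W(U)\qquad(1\le q\le\ell),\label{low1}\\
 \|S(U)\|_\ell&\gg W(U).\label{low2}
\end{align}
\end{lemma}

\begin{proof}
Number the bases so that $p_1^{R_1}<\dots<p_s^{R_s}$. Put $\bR=(R_1,\dots,R_s)$, $P=P_\bR\,p_0^\ell$ and $Z=X_{(R_1+\ell,\dots,R_s+\ell)}$. The integer $Z$ is uniform in $[0,P)$, and $X_\br\equiv Z\pmod{P_\br}$ for $\br\in U$. The digits $x_{i,a}$ with $R_i<a\le R_i+\ell$, $1\le i\le s$, are digits of $Z$ in the bases $p_i$. We call this array the \emph{pattern} of $Z$.

Divide $[0,P)$ into \emph{cells} of $T=p_s^{R_s+\ell}$ consecutive integers. Since $s\ge2$ and $U$ is separated, $T\le4^{-\ell}P_\bR$. We claim that
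\begin{equation}\label{freq}
 \text{in every cell, every pattern has relative frequency at least }2^{-s}p_0^{-\ell}.
\end{equation}
Prescribing the $i$-th row of the pattern confines $Z\bmod p_i^{R_i+\ell}$ to an interval of length $p_i^{R_i}$. For $i=s$ this selects the fraction $p_s^{-\ell}$ of a cell. For $i<s$, an interval of length $p_{i+1}^{R_{i+1}}\ge4p_i^{R_i+\ell}$ is at least half covered by complete periods of the $i$-th row. So the intervals of length $p_i^{R_i}$ on which this row is as prescribed fill at least the fraction $p_i^{-\ell}/2$ of it. Descending induction on $i$ proves \eqref{freq}.

\emph{Proof of \eqref{low1}.} As a function of $Z$, each $g_\br(y_{\br,\bc})$ with $\br\in U$ changes its value at most $2P/P_\br$ times. So all these functions are constant on every cell, apart from a fraction of at most $2p_0\ell^s4^{-\ell}\le1/2$ of the cells.

Take a cell on which they are constant, with values $g_{\br,\bc}$. On it, $S(U)$ is the following function of the pattern $\xi=(\xi_{i,a})$:
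$$
 F(\xi)=\sum_{\br\in U}F_\br(\xi_{1,r_1},\dots,\xi_{s,r_s}),\qquad
 F_\br(z_1,\dots,z_s)=\sum_{c_1=1}^{z_1}\cdots\sum_{c_s=1}^{z_s}g_{\br,\bc}.
$$
By \eqref{freq}, it suffices to prove \eqref{low1} for $F(\xi)$ with $\xi$ uniformly distributed.

Take independent uniform patterns $\xi^+,\xi^-$ and independent random signs $\omega_{i,a}$. For each $\sigma\in\{\pm1\}^s$, the pattern $\xi(\sigma)=(\xi_{i,a}^{\sigma_i\omega_{i,a}})$ is uniform. We have
\begin{equation}\label{sym}
 \sum_\sigma\sigma_1\cdots\sigma_s\,F(\xi(\sigma))=\sum_{\br\in U}\omega_{1,r_1}\cdots\omega_{s,r_s}\,d_\br,
\end{equation}
where $d_\br=\sum_\sigma\sigma_1\cdots\sigma_sF_\br(\xi^{\sigma_1}_{1,r_1},\dots,\xi^{\sigma_s}_{s,r_s})$. With probability $p_0^{-2}$ we have $\xi^+_{i,r_i}=1$ and $\xi^-_{i,r_i}=0$ for all $i$, and then $d_\br=g_{\br,(1,\dots,1)}$. If $\br$ is active, then $|g_\br|\ge\kappa$ everywhere. Hence $\EE|d_\br|\gg1$ for active $\br$.

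For $1\le q\le\ell$, independent signs satisfy the classical bound $\|\omega_1+\dots+\omega_\ell\|_q\gg\sqrt{q\ell}$. (For even $q$ count the pairings, and for $q=1$ use Khintchine's inequality.) Replacing real coefficients $b_a$ by $|b_a|$ and averaging over their cyclic shifts, we deduce that
$$
 \Big\|\sum_{a=1}^\ell\omega_ab_a\Big\|_q\gg\sqrt{q/\ell}\,\sum_{a=1}^\ell|b_a| .
$$
We apply this to the signs $\omega_{1,a}$ in \eqref{sym}. We then pass to the $L_1$ norm in the other variables, and apply it with $q=1$ to the signs $\omega_{i,a}$ for $i=2,\dots,s$. This gives
$$
 2^s\|F\|_q\gg\sqrt q\;\ell^{-s/2}\sum_{\br\in U}\EE|d_\br|\gg\sqrt q\;\ell^{-s/2}\,W(U).
$$

\emph{Proof of \eqref{low2}.} Let $d=2p_0^2+1$. Choose an integer $\tau\ge1$, depending only on the bases, with $p_i^\tau\equiv1\pmod{dp_0/p_i}$ for all $i$. Some class modulo $\tau\ZZ^s$ meets $U$ in a product set $U'=\prod U'_i$ with $W(U')\ge\tau^{-s}W(U)$. Consider the pattern in which $x_{i,a}=1$ for $a\in U'_i$ and $x_{i,a}=0$ otherwise. If $Z$ has this pattern, then
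$$
 S(U)=\sum_{\br\in U'}g_\br(y_\br),\qquad\text{where }y_\br=y_{\br,(1,\dots,1)} .
$$
For $b\in\ZZ$, let $\Omega_b$ be the set of $Z$ that have this pattern and satisfy $\dist{(Z-Q)/P-b/d}\le(2p_0)^{-\ell}$. The last condition defines an arc modulo $P$ of length $2^{1-\ell}P_\bR\ge2^{\ell+1}T$. So \eqref{freq} gives $\PP(\Omega_b)\ge2^{-s}(2p_0^2)^{-\ell}$.

The residues $M_{i,\br}\bmod p_i$ and the invertible residue $P/P_\br\bmod d$ are the same for all $\br\in U'$. Also $P/P_\br\le p_0^\ell$. Hence, on $\Omega_b$, all $y_\br$ with $\br\in U'$ lie within $2^{-\ell}$ of one point $z_b$ modulo $1$. As $b$ varies, $z_b$ runs through a whole coset of $d^{-1}\ZZ/\ZZ$.

Since $1/d<\kappa/2$ and $2^{-\ell}<\kappa/4$, we can choose $b$ and $b'$ so that all $\{y_\br\}$ lie in $(0,\kappa)$ on $\Omega_b$ and in $(1-\kappa,1)$ on $\Omega_{b'}$. When we pass from a point of $\Omega_b$ to a point of $\Omega_{b'}$, no term $g_\br(y_\br)$ increases, and each active term drops by $1$. Therefore $|S(U)|\ge W(U')/2$ on the whole of $\Omega_b$ or on the whole of $\Omega_{b'}$. This implies \eqref{low2}.
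\end{proof}

\begin{lemma}\label{L10}
If $\delta=\delta(N)\ge n^{-1/(6s)}$, then $D_q\gg\delta^{2s}\Psi(q)$ for all $Q\ge0$ and $1\le q\le n$.
\end{lemma}

\begin{proof}
Tile $\ZZ^s$ by cubes of side $\ell\ge G$. Consider a point of $[1,n]^s$ whose tile is not a separated cube. It lies within $O(\ell)$ of the boundary of $[0,n]^s$ or of a hyperplane $r_i\log p_i=r_j\log p_j$ with $i\ne j$. There are $O(\ell n^{s-1})$ such points. So, if $\ell_0=[c_1\delta n]$ with a small constant $c_1>0$, then for every $\ell\in[G,\ell_0]$ there is a separated cube $U$ of side $\ell$ with $W(U)\ge\delta\ell^s/2$.

Let $q\le\ell_0$. If $q^s\le\sqrt q\,n^{s/2}$, we use \eqref{low1} with $\ell=\ell_0$. Otherwise $q>\sqrt n$, and we use \eqref{low2} with $\ell=[q]$. In both cases $\|S(U)\|_q\gg\delta^s\Psi(q)$. Since $\delta^s\ge n^{-1/6}$, Lemma~\ref{L8} gives $D_q\gg\delta^s\Psi(q)$.

For $\ell_0<q\le n$ we have $D_q\ge D_{\ell_0}\gg\delta^s\Psi(\ell_0)\gg\delta^{2s}\Psi(q)$.
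\end{proof}

\subsection{The number of active indices}

\begin{lemma}\label{L11}
For every $\eps\in(0,1)$ there is $\delta_\eps>0$ such that $\#\{N\le X:\delta(N)<\delta_\eps\}\ll_\eps X^\eps$.
\end{lemma}

\begin{proof}
Fix a large $n$ and the direction $i=1$. Let $k=[\eps n/(3\log_2p_0)]$, so that $P'_\bu\le2^{\eps n/3}$ for $\bu\in[1,k]^{s-1}$. Suppose that $2^{n-1}\le N<2^n$ and $\delta(N)<\delta_\eps$. Then for one of these $\bu$, at most $\delta'n$ of the indices $(a,\bu)$ are active, where $\delta'\ll_\eps\delta_\eps$.

If $a\ge2$ and $(a,\bu)$ is not active, then the $a$-th and $(a-1)$-th digits of $[N/P'_\bu]$ in base $p_1$ are equal, because $\kappa\le p_1^{-2}$. So $[N/P'_\bu]$ takes at most $\sum_{j\le\delta'n}\binom njp_1^{j+1}$ values. This number is $O(2^{\eps n/3})$ if $\delta_\eps$ is small enough. Hence there are $O(n^{s-1}2^{2\eps n/3})$ possible $N$. It remains to sum over $n$.
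\end{proof}

To treat every $N$, we use Schlickewei's $p$-adic form of Schmidt's Subspace Theorem. For a prime $\wp$ we normalise $|\wp|_\wp=1/\wp$.

\begin{thmB}[{\cite{Sc}; see also \cite[Chapter 7]{BG}}]
Let $\Sigma$ consist of $\infty$ and finitely many primes. For each $\wp\in\Sigma$, let $L_{\wp,1},\dots,L_{\wp,d}$ be linearly independent linear forms in $d\ge2$ variables with rational coefficients. For any $\eps>0$, the vectors $\bz\in\ZZ^d\setminus\{0\}$ with
$$
 \prod_{\wp\in\Sigma}\prod_{j=1}^d|L_{\wp,j}(\bz)|_\wp\le(\max_j|z_j|)^{-\eps}
$$
lie in finitely many proper subspaces of $\QQ^d$.
\end{thmB}

Let $y>0$. A point $(u,v)=(a\log p_1,b\log p_2)$ with $a,b\in\ZZ$ will be called a \emph{node}. It is \emph{$y$-active} if $\dist{y\,p_1^{-a}p_2^{-b}}\ge\kappa$. The other nodes form disjoint triangles, and Theorem B limits the sizes of these triangles. The last step of the next proof is in the spirit of Wesler's theorem \cite{We} on complete packings.

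\begin{lemma}\label{L12}
Let $c_2=65^{-32}$. For every integer $K\ge1$ there is $\ell(K)$ with the following property. If $\ell\ge\ell(K)$ and the origin is $y$-active, then at least $c_2K^2$ of the $2K^2$ closed squares of side $\ell$ that tile $[-K\ell,K\ell]\times[0,K\ell]$ contain a $y$-active node.
\end{lemma}

\begin{proof}
\emph{Step 1: the triangles.} For $\gamma\in\ZZ[1/(p_1p_2)]$ put
\begin{gather*}
 \alpha(\gamma)=\sup\{a\log p_1:\gamma\in p_1^a\ZZ[1/p_2]\},\qquad
 \beta(\gamma)=\sup\{b\log p_2:\gamma\in p_2^b\ZZ[1/p_1]\},\\
 \zeta(\gamma)=\log(|y-\gamma|/\kappa),\qquad
 \Delta(\gamma)=\{(u,v):u\le\alpha(\gamma),\ v\le\beta(\gamma),\ u+v>\zeta(\gamma)\}.
\end{gather*}
Infinite values are allowed. A node lies in $\Delta(\gamma)$ exactly when $\gamma\in p_1^ap_2^b\ZZ$ and $|y-\gamma|<\kappa p_1^ap_2^b$. So an active node lies in no $\Delta(\gamma)$, and every other node lies in exactly one. Two adjacent inactive nodes have the same $\gamma$, because $\kappa(1+p_i)\le1$. Hence all nodes of a square without active nodes lie in a single $\Delta(\gamma)$.

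Suppose that the lemma fails for some $K$, along a sequence of pairs $(y,\ell)$ with $\lambda=K\ell\to\infty$. Let $\gamma_1,\gamma_2,\dots$ be the distinct numbers attached to the squares without active nodes. There are at most $2K^2$ of them. Passing to a subsequence, we may assume that these squares, and the index $j$ attached to each, do not vary. We may also assume that the limits below exist in $[-\infty,\infty]$. Put
$$
 \alpha_j=\min\Big(1,\lim\frac{\alpha(\gamma_j)}\lambda\Big),\quad
 \beta_j=\min\Big(1,\lim\frac{\beta(\gamma_j)}\lambda\Big),\quad
 \zeta_j=\max\Big(-1,\lim\frac{\zeta(\gamma_j)}\lambda\Big),
$$
and let $\Delta_j=\{u<\alpha_j,\ v<\beta_j,\ u+v>\zeta_j\}$.

The open triangles $\Delta_j$ are disjoint, since no node lies in two of the $\Delta(\gamma_j)$. They contain the interiors of the corresponding squares, rescaled by $1/\lambda$. In particular, $\alpha_j>-1$, $\beta_j>0$ and $\zeta_j<2$. By our assumption, the triangles leave uncovered an area less than $c_2$ of $[-1,1]\times[0,1]$. Since the origin is active,
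\begin{equation}\label{origin}
 \alpha_j\le0\quad\text{or}\quad\zeta_j\ge0\qquad\text{for each }j .
\end{equation}
We call $\beta_j$ the \emph{level} of $\Delta_j$, and $\sigma_j=\alpha_j+\beta_j-\zeta_j\in(0,3]$ its \emph{size}. Let $\sigma(\beta)$ be the largest size of a triangle of level $\beta$.

\emph{Step 2: the sum of $\sigma(\beta)$ over the distinct levels is at most $8$.} Otherwise, after renumbering, we have $\beta_1<\dots<\beta_k$ and $\sigma_1+\dots+\sigma_k>8$. Then $k\ge3$. For large $\lambda$, the vector
$$
 \bz=(p_1p_2)^{\lceil2\lambda\rceil}(\gamma_1-\gamma_k,\dots,\gamma_{k-1}-\gamma_k)
$$
is nonzero and has integer coordinates of absolute value at most $e^{O(\lambda)}$. Put $z_k=0$.

Choose $j_1,j_2,j_3\le k$ so that $\alpha(\gamma_{j_1})$ and $\beta(\gamma_{j_2})$ are maximal and $\zeta(\gamma_{j_3})$ is minimal. These indices are constant along a subsequence. At the primes dividing $p_1$ we take the forms $z_j-z_{j_1}$, $j\ne j_1$. At the primes dividing $p_2$ and at $\infty$ we do the same with $j_2$ and $j_3$, respectively. We have
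$$
 \prod_{\wp\mid p_1}|\gamma_j-\gamma_{j_1}|_\wp\le e^{-\alpha(\gamma_j)},\quad
 \prod_{\wp\mid p_2}|\gamma_j-\gamma_{j_2}|_\wp\le e^{-\beta(\gamma_j)},\quad
 |\gamma_j-\gamma_{j_3}|\le e^{\zeta(\gamma_j)} .
$$
The power of $p_1p_2$ in $\bz$ does not affect the double product in Theorem B. This product is therefore at most $\exp((3-\sum_{j\le k}\sigma_j+o(1))\lambda)\le e^{-\lambda}$.

By Theorem B, a fixed nontrivial relation $\sum_{j<k}t_j(\gamma_j-\gamma_k)=0$ with $t_j\in\ZZ$ holds along a subsequence. Let $j$ be the least index with $t_j\ne0$. Then $t_j\gamma_j$ is an integer combination of $\gamma_{j+1},\dots,\gamma_k$, so
$$
 \min_{j<j'\le k}\beta(\gamma_{j'})\le\beta(t_j\gamma_j)\le\beta(\gamma_j)+O_{t_j}(1).
$$
Dividing by $\lambda$, we get $\beta_{j+1}\le\beta_j$, a contradiction.

\emph{Step 3: the uncovered area.} The section of $\Delta_j$ at height $v$ is the interval $(\zeta_j-v,\alpha_j)$ if $\beta_j-\sigma_j<v<\beta_j$, and it is empty otherwise. By Step 2, each of the following conditions fails only on a set of $v\in(0,1)$ of measure at most $1/4$:
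\begin{itemize}
\item[(a)] at most $32$ levels have a nonempty section at height $v$;
\item[(b)] every level $\beta>v$ satisfies $\beta-v>\sigma(\beta)/32$.
\end{itemize}
Fix $v$ satisfying both conditions. We remove the sections from $[-1,1]$ level by level, in decreasing order of the levels.

Consider a level $\beta>v$, and put $d=\beta-v<1$. Any two nonempty sections of levels at least $\beta$ are at distance at least $d$. Indeed, as the height grows from $v$ to $\beta$, their right ends stay fixed and their left ends move left by $d$, while they remain disjoint.

By (b), a section of level $\beta$ has length at most $32d$. We attach to it the adjacent open interval of length $d$, on the right if $\alpha_j\le0$ and on the left otherwise. By \eqref{origin}, this interval lies in $[-1,1]$. It meets no section of level at least $\beta$. Moreover, each point lies in at most two of the intervals attached at level $\beta$. So, if $\mu$ and $\mu'$ are the lengths that remain before and after this level is removed, then $\mu-\mu'\le64\mu'$.

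By (a), a length of at least $2\cdot65^{-32}$ remains at the end. Integrating over $v$, we find that the uncovered area is at least $c_2$. This contradicts Step 1.
\end{proof}

\begin{lemma}\label{L13}
For every $\eps\in(0,1)$ and all sufficiently large $N$, we have $\delta(N)\gg_\eps n^{-\eps}$.
\end{lemma}

\begin{proof}
Distances are taken in the maximum norm. Let $F(\ell)$ be the least possible number of $y$-active nodes within distance $2\ell$ of a $y$-active node, over all $y>0$. The function $F$ is nondecreasing and at least $1$.

A translation by a node only changes $y$, so Lemma~\ref{L12} applies around any active node. Among the squares it provides, we keep those in the most frequent class of positions modulo $6$. This gives at least $c_2K^2/36$ active nodes within distance $K\ell$, at mutual distances at least $5\ell$. Fix $K\ge2$ with $K^\eps\ge36/c_2$. Then $F(K\ell)\ge K^{2-\eps}F(\ell)$ for $\ell\ge\ell(K)$. Hence $F(\ell)\gg_\eps\ell^{2-\eps}$.

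Now fix $r_3,\dots,r_s\in[1,\log N/(2\log p_0)]$, and let $y=N/(p_3^{r_3}\cdots p_s^{r_s})\ge\sqrt N$. Put $b=[\log y/(2\log p_2)]$, and let $a$ be the least integer with $yp_1^{-a}p_2^{-b}\le1/2$. The corresponding node is $y$-active, and both its coordinates are $\frac12\log y+O(1)$. For large $N$, every $y$-active node within distance $\frac14\log y$ of it gives an active $\br\in[1,n]^s$. There are $\gg_\eps n^{2-\eps}$ such nodes for each of the $\gg n^{s-2}$ choices of $r_3,\dots,r_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $D_q$ is nondecreasing in $q$, we may assume that $q\le n$. We may also assume that $\eps<1$. For all $Q$ we have $|D(\bx)|\ge\dist{Nx_1\cdots x_s}$. So any finite set of values of $N$ is covered by decreasing $c_\eps$.

Let $N$ be large. The first inequality follows from Lemmas~\ref{L10} and~\ref{L11}, with $\cE=\{N:\delta(N)<\delta_\eps\}$. The second follows from Lemmas~\ref{L10} and~\ref{L13}, the latter applied with $\eps/(7s)$ in place of $\eps$.
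\end{proof}

\begin{remark}
The constants in Theorem~\ref{T1} and in the first inequality of Theorem~\ref{T2} are effective. The second inequality rests on Theorem B, and our proof gives no value for its constant. We have not been able to remove the factor $n^{-\eps}$ for $N\in\cE$. By Lemma~\ref{L10}, it would suffice to prove that $\liminf_{N\to\infty}\delta(N)>0$.
\end{remark}

\begin{remark}
The local discrepancy of Hammersley's point set $(H_s(k),k/N)_{k=0}^{N-1}$ at $(\bx,x_{s+1})$ differs by at most $1$ from that of the first $\lceil Nx_{s+1}\rceil$ Halton points at $\bx$. Hence both estimates of Theorem~\ref{T1} also hold for this point set in $[0,1)^{s+1}$.
\end{remark}

\begin{remark}
Levin \cite[Remark 3]{Le2} asked why Halton's sequence needs symmetrisation for $s=1$ but not for $s\ge2$. Estimate \eqref{mean2} shows that the mean value of $D$ comes from the indices $\br$ near the $s$ coordinate axes. It is therefore $O(\log N)$ in every dimension. A term of size $\log N$ dominates $\log^{s/2}N$ only when $s=1$.
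\end{remark}

\end{document}
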